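# Crossing-Free Hamiltonian Paths with Prescribed Edge Directions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Label each edge of a path on $n$ vertices with "left", "right", or "up". Such a three-directional path is known to have a crossing-free straight-line drawing that respects its labels on every set of $n$ points in convex position. We prove that general position is enough. More generally, we determine all sets of directions for which such a drawing always exists: they are exactly the sets contained in a closed half-plane.

## 1 Introduction

A *direction* is a non-zero vector $d$ in the plane, and a step from a point $p$ to a point $q$ *obeys* $d$ if $\langle q-p,d\rangle>0$. A *word* is a finite sequence of directions. A point set is in *general position* for a word if no three of its points are collinear and no line through two of them is perpendicular to a direction of the word.

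A *realization* of $d_1\dots d_{n-1}$ on a set of $n$ points is a crossing-free straight-line Hamiltonian path $p_1\dots p_n$ in which each step $p_ip_{i+1}$ obeys $d_i$. We call a set $D$ of directions *universal* if every word over $D$ has a realization on every point set of the matching size in general position.

Aichholzer, Hackl, Lutteropp, Mchedlidze, and Vogtenhuber [2] introduced these drawings for the four axis directions, under the name *planar direction-consistent embeddings*. They treated convex position and left the first part of the following problem open.

**Problem 1.1.** Is a set of three axis directions universal? More generally, which sets of directions are universal?

**Related work.** Words over "up" and "down" correspond to upward point-set embeddings of oriented paths. Binucci et al. [7] realized all such words on point sets in convex position. For general position, special families of words were handled in [4, 6, 7]. If points may stay unused, then $n2^{k-2}$ points suffice for a path with $k$ sources and sinks [4], and $(n-1)^2+1$ points suffice for every oriented path [8].

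The closest earlier work is [2]. It shows that every word over three axis directions can be realized on every point set in convex position, and that this fails for all four directions. Recently, Antić et al. [5] prescribed the turns of a path instead of the directions of its edges. In that setting a greedy construction succeeds from every vertex of the convex hull.

**Our contribution.** We solve both parts of Problem 1.1.

**Theorem 1.2.** *A set of directions is universal if and only if it is contained in a closed half-plane whose boundary passes through the origin.*

**Corollary 1.3.** *Every three-directional path on $n$ vertices has a planar direction-consistent embedding on every set of $n$ points in general position.*

The number of directions plays no role. Every edge may have its own direction from a common half-plane, while three directions at mutual angles of $120^\circ$ are not universal. Two opposite directions, that is, oriented paths, are a special case.

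Aichholzer, Orthaber, and Vogtenhuber [3] construct crossing-free Hamiltonian paths by prescribing end-vertices, so that paths in separated sub-drawings can be joined inductively. We also prescribe an end-vertex, and we separate the pieces by convex hulls, as in [1, 5].

With prescribed directions, however, a given start vertex may admit no realization.  We therefore record *how* a start vertex fails: the path gets stuck either at the left or at the right end of the remaining points. The main work is to show that neighboring start vertices cannot fail in different ways. Since the leftmost and the rightmost point can only fail in different ways, some start vertex succeeds.

**Outline.** Section 2 sets up the terminology. In Section 3 we prove that directions in a half-plane are universal, and in Section 4 we prove the converse. Section 5 lists open questions.

## 2 Walking along the lower hull

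In this section and the next, we fix a word whose directions lie in a closed half-plane, and a set $S$ in general position for it. All points belong to $S$, and all directions come from the fixed word.

After a rotation, all directions have non-negative $y$-coordinate. We can also assume that no two points lie on a vertical line. If a horizontal direction occurs, this is part of general position, and otherwise a small further rotation achieves it.

We write $p<q$ if $p$ is left of $q$, and $\operatorname{sl}(p,q)$ for the slope of the line $pq$. We abbreviate $U\cup\{v\}$ and $U\setminus\{v\}$ to $U+v$ and $U-v$.

**Letters.** We encode $d=(d_x,d_y)$ by the *letter* $m=-d_x/d_y$, where "right" is $-\infty$ and "left" is $+\infty$. A step to the right obeys $m$ exactly if its slope is greater than $m$. A step to the left obeys $m$ exactly if its slope is less than $m$. Reflection in a vertical line negates all slopes and letters, so each statement below has a *mirrored* version.

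**Hulls.** Let $\widehat U$ consist of all points of the plane in or vertically above $\operatorname{conv}(U)$. The *vertices* and *edges* of $U$ are those of its lower convex hull. The vertical lines through the vertices cut the plane into *gaps*, two of which are half-planes.

A point $v\notin\widehat U$ *sees* a vertex $q$ if the segment $vq$ meets $\widehat U$ only in $q$. Among the points of $U$ right of $v$, the one minimizing $\operatorname{sl}(v,\cdot)$ is the *right tangent point* of $v$. It is the right neighbor of $v$ among the vertices of $U+v$. We use the following elementary facts throughout.

**Observation 2.1.** *Let $v\notin\widehat U$.*

- (a) *The point $v$ sees a vertex $q>v$ if and only if $q$ is not right of its right tangent point. Along these vertices, $\operatorname{sl}(v,q)$ decreases from left to right.*
- (b) *The point $v$ sees both ends of an edge if and only if it lies below the line through that edge.*
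- (c) *The point $v$ sees every vertex of $U$ that is not a vertex of $U+v$.*
- (d) *A vertex seen by $v$ remains a vertex seen by $v$ when other points are deleted from $U$.*

**States and moves.** A *state* is a triple $(v,U,\tau)$, where $v\notin\widehat U$ and $\tau$ is a word of length $|U|$. Its *size* is $|U|+1$. A *solution* is a realization of $\tau$ on $U+v$ that starts in $v$.

A *move* of $(v,U,m\tau)$ is a vertex $q$ of $U$ such that $v$ sees $q$ and the step $vq$ obeys $m$. It *leads to* the state $(q,U-q,\tau)$.

The state $(v,U,m\tau)$ is *right-open* if $m<\operatorname{sl}(v,p)$ for all $p\in U$ right of $v$. It is *left-open* if $m>\operatorname{sl}(p,v)$ for all $p\in U$ left of $v$.

**Observation 2.2.** *Consider a state $(v,U,\tau)$ with $U\neq\emptyset$.*

- (a) *Its moves are consecutive vertices of $U$. If some move is right of $v$, then the first vertex right of $v$ is a move.*
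- (b) *If the state is unsolvable, then each move leads to an unsolvable state.*
- (c) *The state is right-open or left-open. In particular, if it has no move, then $v$ is the leftmost or the rightmost point of $U+v$.*

Part (a) follows from Observation 2.1(a) and its mirrored version. For (b), the segment $vq$ meets $\operatorname{conv}(U)$ only in $q$, so it can be put in front of any solution of the next state. For (c), all slopes from $v$ to its left are smaller than all slopes from $v$ to its right.

**Sides.** We assign a *side* to each unsolvable state. If it has no move, its side is *left* or *right* according to whether $v$ is the leftmost or the rightmost point of $U+v$. Otherwise it inherits the side of the state to which its rightmost move leads. We write $s\sim t$ if $s$ and $t$ are unsolvable and have the same side.

## 3 Directions in a half-plane

We show that the side is stable under small changes of a state.

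**Proposition 3.1.** *Let $p$ and $p'$ be consecutive vertices of $W$. If $(p,W-p,\tau)$ and $(p',W-p',\tau)$ are unsolvable, then they have the same side.*

**Proposition 3.2.** *Let $s=(v,U+u,m\tau)$ and $t$ be unsolvable states. Then $s\sim t$ in each of the following cases.*

- (a) $t=(v,U,\tau)$.
- (b) *$t=(v,U+u',m\tau)$, and $s$ and $t$ are both right-open or both left-open.*

By Observation 2.2(c), the openness condition in (b) holds whenever $v\notin\widehat{U+u+u'}$.

We prove both propositions and the five lemmas of this section in one induction on the largest size of a state in the statement. For Lemma 3.5 we take $|Q|+1$ as the size. For a fixed size, we prove the lemmas in the given order, then Proposition 3.2, and finally Proposition 3.1. Whenever a proof uses a statement that does not come earlier in this order, it does so for a smaller size.

**Lemma 3.3.** *Let $s=(v,U,\tau)$ be unsolvable. Then every move of $s$ leads to a state with the side of $s$. If $v$ is the leftmost (rightmost) point of $U+v$, then the side of $s$ is left (right).*

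*Proof.* The moves are consecutive, so Proposition 3.1 for $U$ gives the first claim. Let $v$ be leftmost. If $s$ has no move, its side is left by definition. Otherwise the leftmost point of $U$ is a move, and induction applies. The other case is mirrored. ∎

From now on we use Lemma 3.3 without reference.

### 3.1 Runs and detours

To compare two states, we let both walk to the right along the same hull until the word asks for a turn. We first describe where they can arrive.

A *junction* is a tuple $(v,Y,m,\tau)$, where $(v,Y,\tau)$ is a state and $m$ is a letter. We require that either $Y$ has no point right of $v$, or the first letter of $\tau$ is greater than $\operatorname{sl}(v,f)$ for the right tangent point $f$ of $v$. The *forms* of the junction are the following states.

- **(F1)** The state $(v,Y,\tau)$.
- **(F2)** Every right-open state $(v,Y+u,m\tau)$.
- **(F3)** Every right-open state $(u,Y+v,m\tau)$ with $v<u$ and $v\in\widehat{Y+u}$, provided that each move of $(u,Y,\tau)$ to a vertex right of $v$ leads to an unsolvable state.

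A *run* consists of a set $Q$, a vertex $h_0$ of $Q$, and a word $\omega=m_0m_1\dots m_{|Q|-1}$. Let $h_1<\dots<h_k$ be the vertices of $Q$ right of $h_0$. Put
$$Q_j=Q\setminus\{h_0,\dots,h_{j-1}\},\qquad \omega_j=m_jm_{j+1}\dots$$
Let $a$ be the smallest $j\ge1$ such that $j=k+1$ or $m_j>\operatorname{sl}(h_{j-1},h_j)$. The *junction of the run* is $(h_{a-1},Q_a,m_{a-1},\omega_a)$.

For $j\le a-1$ and a point $u\notin Q_j$, we write
$$S_j=(h_j,Q_{j+1},\omega_{j+1}),\qquad F_j=(h_j,Q_{j+1}+u,\omega_j).$$
The next observation follows from $m_{j+1}<\operatorname{sl}(h_j,h_{j+1})$.

**Observation 3.4.** *Let $j\le a-2$.*

- (a) *The move $h_{j+1}$ leads from $S_j$ to $S_{j+1}$.*
- (b) *If $F_j$ is a right-open state and $u$ is above the line $h_jh_{j+1}$, then the move $h_{j+1}$ leads to the right-open state $F_{j+1}$. The condition on $u$ is automatic if $u<h_j$.*

Thus a state $S_j$ walks to the form (F1), and a right-open state $F_j$ walks to a form (F2) unless $u$ gets in its way. In that event we pass behind $u$ and visit it later.

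**Lemma 3.5.** *Consider a run with $a\ge2$. Let $u>h_0$ be a point below the line $h_0h_1$ with $m_0<\operatorname{sl}(h_0,u)$, and let $H$ be the closed half-plane above the line $h_0u$. Assume that no realization of $\omega$ on $Q+u$ starts in $h_0$ and lies within $\widehat Q\cup H$. Put $D_0=(u,Q_1,\omega_1)$.*

- (a) *If $h_1<u$ and $m_1<\operatorname{sl}(h_1,u)$, then $D_0$ is unsolvable.*
- (b) *If $D_0$ is unsolvable, then it has the side of an unsolvable form of the junction of the run.*

*Proof.* Consider any $j$ with $h_j<u$, and let $\ell_j$ be the line $h_ju$. The point $u$ sees $h_j$ in $Q$, and it lies below the line $h_jh_{j+1}$ if $j<k$. The slopes of the lines $\ell_j$ decrease with $j$. All points of $Q$ right of $h_j$ are above $\ell_j$, and all points of $Q$ above $\ell_j$ are in $H$.

The $x$-monotone path $P_j=h_0\dots h_ju$ lies in $H$, lies on or below $\ell_j$, and avoids $\operatorname{conv}(Q_{j+1})$. This gives the following gluing rule.

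> (G) Let a crossing-free path start in $u$, continue in $Q_{j+1}$, and have its second vertex above $\ell_j$. Appending it to $P_j$ yields a crossing-free path within $\widehat Q\cup H$.

Let $J\le a-1$ be maximal such that $h_j<u$ and $m_j<\operatorname{sl}(h_j,u)$ for all $j\le J$. For $j\le J$, the path $P_j$ obeys $m_0\dots m_j$. Put $D_j=(u,Q_{j+1},\omega_{j+1})$.

For $j<J$ we have $m_{j+1}<\operatorname{sl}(h_{j+1},u)<\operatorname{sl}(h_j,u)$. Hence $D_j$ is right-open, and every step from $u$ into $Q_{j+1}$ that obeys $m_{j+1}$ ends above $\ell_j$. By (G), $D_j$ is unsolvable. This proves (a).

For (b), first let $J\ge1$. Proposition 3.2(a) gives $D_0\sim\dots\sim D_{J-1}$. By (G), each move of $D_J$ to a vertex right of $h_J$ leads to an unsolvable state. Lemma 3.7, applied to the state $D_{J-1}$ of size at most $|Q|$ with $b=h_J$, shows that these states have the side of $D_0$. For $J=0$ the same conclusion holds because $D_J=D_0$.

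*Case 1: $J<a-1$.* We claim that $h_{J+1}$ is a move of $D_J$. It is seen by $u$. If $h_{J+1}<u$, then $m_{J+1}>\operatorname{sl}(h_{J+1},u)$ by the maximality of $J$. If $h_{J+1}>u$, then
$$m_{J+1}<\operatorname{sl}(h_J,h_{J+1})<\operatorname{sl}(u,h_{J+1}).$$
So the step obeys $m_{J+1}$ in both cases. It leads to $S_{J+1}$, and thus $D_0\sim S_{J+1}\sim S_{a-1}$.

*Case 2: $J=a-1$.* Write the junction as $(v,Y,m,\tau)$. Then $D_{J-1}=(u,Y+v,m\tau)$. If $v\in\widehat{Y+u}$, this is a form (F3).

Otherwise $F=(v,Y+u,m\tau)$ is a state in which $u$ is the right tangent point of $v$. It is right-open, so it is a form (F2). All of $Y$ lies above $\ell_J$ and hence in $H$, while $h_0,\dots,h_{J-1}$ lie below $\ell_J$. A solution of $F$ could therefore be appended to $h_0\dots h_J$, so $F$ is unsolvable. Its move $u$ leads to $(u,Y,\tau)$, and Proposition 3.2(a) yields $F\sim D_{J-1}\sim D_0$. ∎

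### 3.2 Turning around

The next lemma compares two states, one of which has an additional point $b$ behind it and takes one more step to the right before turning.

**Lemma 3.6.** *Let $s=(v,Y+b,mm'\tau)$ be unsolvable and right-open, with $b<v$. Let $t=(p,Y,m'\tau)$ be a state such that either $p=b$, or $b<p$ and $p\notin\widehat{Y+b}$. Let $z$ be the first vertex of $Y$ right of $p$ that is not a move of $t$. Assume that $z$ exists, that $v<z$, and that both $p$ and $v$ see $z$ in $Y$.*

- (a) *If $t$ is unsolvable, then $s\sim t$.*
- (b) *If $z$ has a left neighbor $w>b$ and $(w,Y-w,\tau)$ is unsolvable, then this state has the side of $s$.*

*Proof.* Since $z$ is seen by $p$ but is not a move, we have $m'>\operatorname{sl}(p,z)$. The point $p$ lies on or below the segment $bz$. If the left neighbor $w$ of $z$ exists, then $p$ also lies below the line $wz$. Hence
$$m'>\operatorname{sl}(b,z)\quad\text{and}\quad m'>\operatorname{sl}(w,z).\tag{1}$$
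Moreover, $w$ is a move of $t$. This follows from the choice of $z$ if $w>p$, and from $\operatorname{sl}(w,p)<\operatorname{sl}(w,z)$ if $w<p$. So in both parts it suffices to compare $s$ with the unsolvable state $t_0=(w,Y-w,\tau)$, if $w$ exists.

First let $w$ exist and let $b$ be above the line $wz$. Then $wz$ is an edge of $Y+b$, and the moves $z,w$ lead from $s$ to $(w,Y-w-z+b,\tau)$. As $w$ is a vertex of $Y+b$, Proposition 3.2(b) gives $s\sim t_0$.

In all other cases, $b\notin\widehat Y$ and $b$ sees $z$. So the right tangent point $q$ of $b$ satisfies $q\ge z$. The right tangent point of $v$ is a vertex of $Y+b$, so it is not left of $q$. Therefore $q$ is a move of $s$. By (1) and $\operatorname{sl}(b,q)\le\operatorname{sl}(b,z)$, it can be followed by the move $b$. Thus
$$s\sim s_1=(b,Y-q,\tau).$$
If $w$ does not exist, then $s_1$ and $t$ start in their leftmost points, and we are done. Otherwise $b$ lies below the line $wz$ and sees both $w$ and $z$. Write $\tau=m''\tau'$.

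*Case 1: the step from $b$ to $w$ obeys $m''$.* This move leads from $s_1$ to $(w,Y-q-w,\tau')$, which has the side of $t_0$ by Proposition 3.2(a).

*Case 2: it does not, and $w<b$.* This only occurs in part (a), so $t$ is unsolvable. We have $w<b\le p<z$ and
$$m''<\operatorname{sl}(w,b)<\operatorname{sl}(w,z)<\operatorname{sl}(b,z).$$
If $q\ne z$, then $z$ is a move of both $s_1$ and $t_0$. The resulting states $(z,Y-q-z,\tau')$ and $(z,Y-w-z,\tau')$ have the same side by Proposition 3.2(b), since $z$ is a vertex of $Y$.

If $q=z$, put $Y'=Y-z$. We apply the mirrored part (a), for a smaller size, with $t=(p,Y'+z,m'm''\tau')$ in the role of $s$ and $s_1=(b,Y',m''\tau')$ in the role of $t$. Its hypotheses hold for the following reasons.

- The state $t$ is left-open by (1), because $p$ is below the line $wz$.
- We have $p<z$, $b<z$, and $b\notin\widehat{Y'+z}$.
- The vertex $w$ is not a move of $s_1$. So the first vertex $z'$ of $Y'$ left of $b$ that is not a move exists, and $w\le z'<b\le p$.
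- Both $b$ and $p$ see $w$, and therefore also $z'$.

We obtain $t\sim s_1\sim s$.

*Case 3: it does not, and $b<w$.* Now $m''>\operatorname{sl}(b,w)>\operatorname{sl}(w,z)$. Consider the mirrored run with $Q=Y$, $h_0=z$, $h_1=w$, and $\omega=m'\tau$. It has $a\ge2$.

We apply the mirrored Lemma 3.5 with $u=b$. The step from $z$ to $b$ obeys $m'$ by (1). The segment $vz$ obeys $m$, meets $\widehat Y$ only in $z$, and lies below the line $bz$ apart from its end $z$. So a realization of $\omega$ from $z$ within $\widehat Y\cup H$ would extend to a solution of $s$, and the hypotheses of the lemma hold.

By Lemma 3.5(a), $D_0=(b,Y-z,\tau)$ is unsolvable. Since $b\notin\widehat Y$, Proposition 3.2(b) gives $D_0\sim s_1$. By Lemma 3.5(b), $s$ therefore has the side of an unsolvable form of the junction of the run.

On the other hand, $t_0$ is the left-open state $F_1$ of this run, with the additional point $z$ behind it. By Observation 3.4(b) it walks to a form of the same junction. All these forms have size at most $|Y|$, so Lemma 3.8 gives $s\sim t_0$. ∎

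**Lemma 3.7.** *Let $s=(v,Y+b,m\tau)$ be unsolvable and right-open, with $b<v$. Assume that each move of $(v,Y,\tau)$ to a vertex right of $b$ leads to an unsolvable state. Then all these states have the side of $s$.*

*Proof.* By Proposition 3.1 these states have a common side. If there are any, let $w$ be the rightmost move.

If $Y$ has no point right of $v$, then $w$ is the rightmost point of $Y$, and all sides in question are right. If $w$ is the right tangent point of $v$, then it is also a move of $s$, and Proposition 3.2(a) applies. Otherwise the right neighbor of $w$ is the first vertex right of $v$ that is not a move, and $v$ sees it. Then Lemma 3.6(b) applies with $p=v$. ∎

### 3.3 Comparing the forms of a junction

**Lemma 3.8.** *Any two unsolvable forms of a junction $(v,Y,m,\tau)$ have the same side.*

*Proof.* If $Y$ has no point right of $v$, then each form starts in its rightmost point or has a move to it. So let $f$ be the right tangent point of $v$ in $Y$, and write $\tau=m'\tau'$. For every edge $wz$ of $Y$ with $v<z\le f$, the point $v$ is below the line $wz$. Thus
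$$\operatorname{sl}(w,z)<\operatorname{sl}(v,f)<m'.\tag{2}$$
In a form (F3), the point $v$ lies above a segment $eu$ with $e\in Y$ and $e<v$. Consequently $u$ lies below the line $vf$.

**Claim.** *Let $z$ be a vertex of $Y$ with $v<z\le f$, and let $w$ be its left neighbor if it has one. Let $s$ be an unsolvable form (F2) or (F3) with $u>z$, or an unsolvable form (F2) with $u\in\widehat Y$. Then $s$ has the side of one of the following unsolvable states:*

- (i) *$(z,Y-z,\tau')$;*
- (ii) *$(z,Y-z+u,\tau)$, where $z$ is a vertex of $Y+u$ and has the same left neighbor, or none, as in $Y$.*

*Moreover, $s\sim t$ for every unsolvable state $t=(p,Y,\tau)$ that has the move $w$ or, if $w$ does not exist, satisfies $p<z$.*

In a form (F3), the vertex $z$ lies above the segment $vu$ and hence above $eu$. So $u$ sees $z$ by Observation 2.1(c). Also $\operatorname{sl}(z,u)<\operatorname{sl}(v,u)<m'$, so $z$ is a move of $(u,Y,\tau)$. Lemma 3.7 gives (i).

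In a form (F2), the right tangent point of $v$ is $f$ or $u$. If $z$ is a vertex of $Y+u$, then $z$ is a move, which gives (ii).

Otherwise $u>z$ is a vertex of $Y+u$, and no vertex of $Y+u$ lies between $z$ and $u$. If $f$ is the right tangent point, then it is a vertex of $Y+u$, so $f>u$. In either case $u$ is a move. Furthermore, $u$ sees $z$, and $\operatorname{sl}(z,u)<\operatorname{sl}(w,z)<m'$. The moves $u,z$ give (i).

It remains to compare $s$ with $t$. If $w$ does not exist, then $t$ and the states (i) and (ii) all start in their leftmost points. Otherwise $t\sim(w,Y-w,\tau')$. This state has the side of (i) by Proposition 3.1. By (2), the state (ii) has the move $w$, and Proposition 3.2(b) applies because $w$ is a vertex of $Y+u$. This proves the claim.

Call a form *early* if it is (F1), or if it is (F2) with $v<u<f$ and $u\notin\widehat Y$. An early form equals, or has a move to, a state $(p,Y,\tau)$ with $p=v$ or $p=u$. The gap containing $p$ has its right end in $(v,f]$. By (2), its left end is a move of $(p,Y,\tau)$ if it exists.

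*Both forms are early.* Let $p\le p'$ be their points. If $p$ and $p'$ lie in the same gap, then the two states have a common move or both start in their leftmost points. Otherwise we apply the claim to the second form, with $z$ the right end of the gap of $p$.

*At most one form is early.* Say that a form *reaches* $f$ if it has the side of an unsolvable state $(f,Y-f,\tau')$ or of an unsolvable left-open state $(f,Y-f+u',\tau)$. By Proposition 3.2, two forms that reach $f$ have the same side.

Note that a state $(f,Y-f+u',\tau)$ is left-open whenever $u'>f$ or $u'$ is on or above the line $vf$. Hence the following forms reach $f$:

- a form (F2) with $u$ above the line $vf$, which includes the case $u<v$, by the move $f$;
- a form (F3) with $u<f$, by the move $f$;
- a form (F2) or (F3) with $u>f$, by the claim.

These include all forms that are not early. So we may assume that one form is early and has the side of $t=(p,Y,\tau)$, where $p=v$ or $p$ lies below the segment $vf$. Then $p$ sees $f$. If $f$ is a move of $t$, both forms reach $f$.

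Otherwise let $z\le f$ be the first vertex right of $p$ that is not a move of $t$. Its left neighbor is a move of $t$ if it exists, by the choice of $z$ or by (2). Let $s$ be the other form. If the claim does not apply to $s$ and $z$, then $s$ is (F2) with $u<v$, or (F3) with $u<z$.

In these two cases we use Lemma 3.6(a), with $b=u$ and $b=v$, respectively. Both $p$ and the start point of $s$ are left of $z$ and see $f$, so they see $z$. Moreover, $Y+b$ lies on or above the line $vf$, so either $p=b$, or $b<p$ and $p\notin\widehat{Y+b}$. Hence $s\sim t$. ∎

### 3.4 Completing the induction

*Proof of Proposition 3.2.* By symmetry, let $s$ be right-open, and in case (b) also $t$. Consider the run with $Q=U+v$, $h_0=v$, and $\omega=m\tau$. By Lemma 3.8 it suffices to show that each of $s$ and $t$ has the side of an unsolvable form of its junction.

In case (a), we have $t=S_0$, which walks to $S_{a-1}$.

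The state $s$ is $F_0$. By Observation 3.4(b), it either walks to the form $F_{a-1}$, or arrives at a right-open state $F_i$ with $i\le a-2$ in which $u>h_i$ lies below the line $h_ih_{i+1}$. In the latter case we apply Lemma 3.5 to the run given by $Q_i$, $h_i$, and $\omega_i$, which has the same junction. Its hypotheses hold because $F_i$ is right-open and unsolvable. The move $u$ leads from $F_i$ to the state $D_0$ of that lemma, so part (b) provides the form.

In case (b), the same argument applies to $t$. ∎

*Proof of Proposition 3.1.* Let $p<p'$ and $\tau=m\tau'$. By symmetry, assume that the step from $p$ to $p'$ obeys $m$. This move leads from $(p,W-p,\tau)$ to $(p',W-p-p',\tau')$. By Proposition 3.2(a), that state has the side of $(p',W-p',m\tau')$. ∎

This completes the induction, and one direction of Theorem 1.2 follows.

**Theorem 3.9.** *Let $\tau$ be a word of length $n-1$ whose directions lie in a closed half-plane. Then $\tau$ has a realization on every set $S$ of $n$ points in general position.*

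*Proof.* Suppose that $(p,S-p,\tau)$ is unsolvable for every vertex $p$ of $S$. By Proposition 3.1, all these states have the same side. By Lemma 3.3, this side is left for the leftmost point and right for the rightmost point, a contradiction. ∎

Any three of the four axis directions lie in a closed half-plane, so this also proves Corollary 1.3.

## 4 Directions that do not fit into a half-plane

For the four axis directions, the following statement is due to [2].

**Theorem 4.1.** *Let $D$ be a set of directions that is not contained in a closed half-plane. Then for all sufficiently large $n$, some word over $D$ has no realization on a suitably rotated regular $n$-gon in general position.*

*Proof.* We can assume that $D$ consists of unit vectors. Every unit vector makes an acute angle with some member of $D$. By compactness, there are $d_1,\dots,d_k\in D$ and $\delta>0$ such that every unit vector is within angle $\pi/2-\delta$ of some $d_i$.

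Take the first $n-1$ entries of the periodic word with period $d_1d_1d_2d_2\dots d_kd_k$. Inscribe a regular $n$-gon in the unit circle, rotated into general position, and suppose that $p_1\dots p_n$ is a realization.

Each initial part of the path occupies consecutive points and finishes at one end of them; see also [2, 7]. Indeed, the first step violating this would have unvisited points on both of its sides, and the rest of the path would have to cross it.

Let $j=\lfloor n/2\rfloor$, let $A$ be the circular arc spanned by $p_1,\dots,p_j$, and let $e$ be its midpoint. The length of $A$ is $\pi-O(1/n)$. Each of $p_j,\dots,p_{j+2k+1}$ is within distance $O(k/n)$ of one of the two ends of $A$. At each end, later vertices lie farther out.

Choose $d=d_i$ within angle $\pi/2-\delta$ of $e$. For large $n$, the point $d$ lies inside $A$ and $-d$ lies outside $A$, both at angular distance at least $\delta/2$ from the ends. Hence, of two of our vertices near the same end, the later one has the smaller value of $\langle\cdot,d\rangle$.

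Among the $2k+1$ steps from $p_j$ to $p_{j+2k+1}$, two consecutive ones obey $d$. So $\langle\cdot,d\rangle$ increases along their three vertices. Two of these vertices are near the same end of $A$, a contradiction. ∎

Theorems 3.9 and 4.1 together prove Theorem 1.2.

## 5 Conclusion

We characterized the universal sets of directions, and in particular extended the result of [2] on three-directional paths from convex to general position. The obstruction for all other sets of directions already occurs in convex position.

Several questions remain. We have not analyzed how quickly a realization can be computed. For the four axis directions, realizability can be decided in quadratic time in convex position [2], and it would be interesting to know the complexity in general position.

Our argument also relies on convex hulls and on the path having no branches. Does every $x$-monotone drawing of $K_n$, as studied in [3], contain a crossing-free Hamiltonian path for every word over "left" and "right"? And can the method be adapted to directed caterpillars, which have upward embeddings on all point sets in convex position [4]?
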